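# Plane Curves of Large Degree with Nodes and Cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the irreducible complex plane curves of degree $d$ and geometric genus $g$ having $\kappa$ ordinary cusps, and otherwise only nodes, form an irreducible family whenever $d\ge 7g+3$. The number of cusps may take any value allowed by Plücker's formulas. Thus in each genus only finitely many such families are reducible. The same holds for the family of all irreducible curves of given degree, genus and class, and there a bound linear in $g$ is necessary. As an application, for $d\ge 7g+4$ the complement of a curve with nodes and cusps has abelian fundamental group if and only if the curve has a flex.

## 1. Introduction

This article concerns the variety $V(d,g,\kappa)$ of irreducible plane curves of degree $d$ and geometric genus $g$ with $\kappa$ cusps, counted with multiplicity. Plücker's formulas force $0\le 2\kappa\le 3d+6g-6$. We show that if $d\ge 7g+3$, then $V(d,g,\kappa)$ is irreducible for every $\kappa$ in this range (Theorem 3.5). For curves with only nodes and ordinary cusps, the three numbers therefore determine the embedded topology. We then decide which of these curves have abelian fundamental group (Theorem 3.6).

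The case $\kappa=0$ is Severi's problem, solved by Harris [H]. With cusps the answer can be negative: Zariski found two families of sextics with six cusps ([Z1], [Z3]). The irreducibility problem has remained open in general (see the survey [GLS2]).

Kang proved irreducibility for $\kappa\le 3$, with two possible exceptions [K1], and for $\kappa\le (d+1)/2-g$ [K2]. For fixed $g$ and large $d$, the latter result and its dual leave the range from about $d/2$ to about $4d/3$ cusps. Greuel, Lossen and Shustin [GLS1] proved irreducibility for curves with $\delta$ nodes when $\frac{25}{2}\delta+18\kappa<d^2$ (see also [KS]), a condition which forces the genus to be of order $d^2$. The result closest to ours is Crawford's theorem, found in the study of harmonic spheres, that the nondegenerate maps $\mathbb P^1\to\mathbb P^2$ of given degree and ramification index form a connected manifold ([Cr], cf. [LW]). It settles the case $g=0$.

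As in genus $0$, we use duality to assume that there are at least as many flexes as cusps. We then regard the plane curve as the projection of a linearly normal curve from a linear space meeting $\kappa$ of its tangent lines. In Section 2 we show that the linear spaces meeting $\kappa$ given lines form a connected set, however special the lines are. This gives a connected parameter space, which also contains series with base points and multiple covers. In Section 3 we bound these loci and show that the parameter space is normal, hence irreducible.

### 1.1. Notation and basic results

We work over $\mathbb C$. Plane curves are reduced and irreducible, of degree at least $2$, unless stated otherwise.

**1.1.1. Plücker characters.** Let $f:C\to\mathbb P^2$ be the normalization of a plane curve $\Gamma$ of degree $d$ and genus $g$. Let $\kappa$ be the degree of the *ramification divisor* of $f$, the zero divisor of $df$. Let $c$ (the *class*) and $\iota$ (the number of *flexes*) be the degree and the ramification degree of the dual curve $\Gamma^\vee$. Then
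$$c=2d+2g-2-\kappa,\qquad \iota=2c+2g-2-d=3d+6g-6-2\kappa. \tag{1}$$
For arbitrary integers $d,g,\kappa$ we define $c$ and $\iota$ by (1), and put
$$e=3d+g-1-\kappa=d+c+1-g .$$
The curves with invariants $d,g,\kappa$ form a locally closed subset $V(d,g,\kappa)$ of $|\mathcal O_{\mathbb P^2}(d)|$, also called an equiclassical family. Those having only nodes and ordinary cusps form an open subset of it.

**Lemma 1.1.** *Duality is a homeomorphism $V(d,g,\kappa)\to V(c,g,\iota)$ in the Zariski topology.*

*Proof.* By biduality it is enough to prove continuity. The graph of duality is a constructible subset of $V(d,g,\kappa)\times|\mathcal O(c)|$. Suppose that $\Gamma_n\to\Gamma$ in $V(d,g,\kappa)$ and $\Gamma_n^\vee\to D$. The tangent line at a smooth point of $\Gamma$ is a limit of tangent lines of the $\Gamma_n$, so $D\supset\Gamma^\vee$. Both have degree $c$, so $D=\Gamma^\vee$. Hence the graph is closed. Its projection to $V(d,g,\kappa)$ is then a proper bijection, and so a homeomorphism. ∎

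**1.1.2. Deformations of maps.** Let $f:C\to\mathbb P^2$ be a map of degree $d$ from a smooth curve of genus $g$, with ramification divisor $R$ of degree $r$. The quotient
$$N=f^*T_{\mathbb P^2}/T_C(R)$$
is a line bundle of degree $3d+2g-2-r$. Every first-order deformation of $(C,f)$ gives a section of $N$.

We will use the following local description. Choose a coordinate $t$ centered at $p\in C$, and affine coordinates centered at $f(p)$ in which $f=(x(t),y(t))$ and $\operatorname{ord}y>\operatorname{ord}x$. The slope $\tau=y'/x'$ is regular and vanishes at $p$. The deformation $(x+\varepsilon u,\ y+\varepsilon w)$ gives the local section
$$n=w-\tau u. \tag{2}$$

If $d\ge 2g-1$, then $H^1(f^*T_{\mathbb P^2})=0$ by the Euler sequence. In that case the stack $\mathcal M_{g,k}(\mathbb P^2,d)$ of maps from smooth $k$-pointed curves is smooth of dimension $3d+g-1+k$.

The next lemma is due to Arbarello and Cornalba [AC].

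**Lemma 1.2.** *Let an irreducible variety $Z$ parametrize a family of such maps, birational onto their images, with each image occurring finitely many times. At a general point $z\in Z$, the map $T_zZ\to H^0(N)$ is injective. In particular,*
$$\dim Z\le\max(3d+g-1-r,\ g).$$

*Proof.* Over a dense open subset of $Z$ the kernels form a subbundle of $T_Z$. If it is nonzero, choose an analytic arc tangent to it. The family of curves over this arc is a surface whose map to $\mathbb P^2$ has rank at most $1$. So the image curve is constant along the arc, a contradiction. The bound follows from Riemann–Roch, since a special line bundle has $h^0\le g$. ∎

The following proposition is essentially due to Diaz and Harris [DH]. We include the short proof.

**Proposition 1.3.** *If $d\ge 2g-1$ and $3d-\kappa\ge4$, then every component of $V(d,g,\kappa)$ has dimension $e$, and its general member has only nodes and ordinary cusps.*

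*Proof.* Consider pairs $(f,R)$, where $f\in\mathcal M_{g,0}(\mathbb P^2,d)$ and $R$ is an effective divisor of degree $\kappa$ on the source. The condition $df|_R=0$ is given locally by $2\kappa$ equations, so all components of the locus it defines have dimension at least $e$. The open part where $f$ is birational and $R$ is its entire ramification divisor maps bijectively to $V(d,g,\kappa)$.

Take a general point of a component of this open part, with its reduced structure. As $\deg N\ge2g+2$, we have $h^0(N)=e$. By Lemma 1.2 the component has dimension $e$, and its tangent space is all of $H^0(N)$.

Let $q$ be a singular point of the image curve, and let $F=f^{-1}(q)$ be the scheme-theoretic fiber. Its degree is the multiplicity of $q$. Near our general point, $q$ and the points of $F$ vary holomorphically, with constant multiplicities. Differentiating the identity $f|_F=q$ shows that every section of $N$ restricts on $F$ to an element of the image of
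$$T_q\mathbb P^2\to H^0(N|_F).$$
But any divisor of degree at most $3$ imposes independent conditions on $H^0(N)$. So $\deg F=2$ and the displayed map is onto.

If $F$ consists of two points, this says that the two branches have distinct tangents. If $F=2p$, it says by (2) that $\tau'(0)\ne0$, so $q$ is an ordinary cusp. ∎

## 2. Linear Spaces Meeting Lines

In this section we prove the connectedness statement on which the argument rests.

### 2.1. Example: elliptic curves of degree ten

A plane elliptic curve of degree $10$ with $10$ ordinary cusps has class $10$ and $10$ flexes. It is the projection of an elliptic normal curve in $\mathbb P^9$ from a $6$-plane meeting $10$ tangent lines.

If there were at most $7$ cusps, we could choose a point on each tangent line and then a $6$-plane through these points. With $10$ cusps the points cannot be chosen freely. However, the $6$-planes depend on $21$ parameters, and each line imposes $2$ conditions. For $10$ general lines we therefore expect a curve of solutions. We will see that this curve is connected, and that the solutions remain connected when the lines specialize to tangent lines.

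### 2.2. A connectedness result

**Proposition 2.1.** *Suppose $0\le2\kappa<3m$ and $(m,\kappa)\ne(3,4)$. For arbitrary lines $\ell_1,\dots,\ell_\kappa$ in $\mathbb P^{m+2}$, the set of $(m-1)$-planes meeting all of them is nonempty and connected.*

The use of Stein factorization and purity below follows the proof that Fano schemes of complete intersections are connected (cf. [DM]).

*Proof.* Regard all linear spaces as subspaces of $E=\mathbb C^{m+3}$. Let $I$ be the variety of tuples $(\Lambda,(z_i,\ell_i)_{i=1}^\kappa)$ with
$$\dim\Lambda=m,\qquad \dim \ell_i=2,\qquad \dim z_i=1,\qquad z_i\subset\Lambda\cap\ell_i .$$
Choosing first $\Lambda$, then the $z_i$, then the $\ell_i$, we see that $I$ is smooth, projective and irreducible of dimension $3m+2m\kappa$. Let $Y=G(2,E)^\kappa$, so that $\dim I-\dim Y=3m-2\kappa$. It suffices to show that all fibers of the projection $\pi:I\to Y$ are nonempty and connected.

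If $\kappa\le m$, each fiber of $\pi$ maps onto $\prod\mathbb P(\ell_i)$ with Grassmannians as fibers, and we are done. If $\kappa>m$, the hypotheses give $m\ge4$, which we now assume.

*Step 1: The critical points of $\pi$.* The locus where some $\ell_i$ lies in $\Lambda$ has codimension $3$ in $I$. Away from it, each $\ell_i$ has a one-dimensional image $\bar\ell_i$ in the three-dimensional space $Q=E/\Lambda$. The tangent space to the fiber of $\pi$ is then the kernel of
$$\operatorname{Hom}(\Lambda,Q)\to\bigoplus_{i=1}^\kappa\operatorname{Hom}(z_i,Q/\bar\ell_i),$$
and $\pi$ is smooth exactly where this map is onto. Choose a generator of each $z_i$, denoted by the same letter. Dually, at a critical point there is a relation
$$\sum_i z_i\otimes v_i=0\ \text{ in }\Lambda\otimes Q^*,\qquad v_i(\bar\ell_i)=0,\qquad\text{not all }v_i=0. \tag{3}$$

*Step 2: The critical locus has codimension at least $2$.* Fix $\Lambda$. The map $(z_i,\ell_i)_i\mapsto(z_i,\bar\ell_i)_i$ is surjective with fibers of constant dimension. So we may count the codimension of (3) in $(\Lambda\setminus0)^\kappa\times\mathbb P(Q)^\kappa$.

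Suppose that exactly $s$ of the $v_i$ are nonzero, and that they span a space of dimension $\rho$. Up to a common scalar, such tuples $(v_i)$ depend on $\rho(s+3-\rho)-1$ parameters. For a given tuple, (3) imposes $s$ independent conditions on the $\bar\ell_i$ and $\rho m$ independent linear conditions on the $z_i$. The codimension is therefore at least
$$s+\rho m-\rho(s+3-\rho)+1=\begin{cases}m-1&\text{if }\rho=1,\\ 2m-s-1&\text{if }\rho=2,\\ 3m-2s+1&\text{if }\rho=3.\end{cases}$$
Since $m\ge4$ and $s\le(3m-1)/2$, each of these integers exceeds $1$.

*Step 3: Conclusion.* The map $\pi$ is proper and generically smooth, hence surjective. Let $I\to Y'\to Y$ be its Stein factorization, so that $Y'$ is normal and irreducible.

If $Y'\to Y$ were ramified along a divisor, the preimage of the part of that divisor in the smooth locus of $Y'$ would consist of critical points of $\pi$. It would have codimension $1$ in $I$, contrary to Step 2. By purity of the branch locus, $Y'\to Y$ is étale. As $Y$ is simply connected, $Y'=Y$. Thus every fiber of $\pi$ is connected. ∎

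## 3. Plane Curves with Cusps

We now apply Proposition 2.1 to the tangent lines of linearly normal curves.

### 3.1. Notation and summary

Fix $g\ge0$, and suppose $d\ge2g-1$. Let $\mathcal P$ be the algebraic stack of triples $(C,\{p_i\},L)$, where $C$ is a smooth curve of genus $g$, the points $p_1,\dots,p_\kappa$ are distinct, and $L$ is a line bundle of degree $d$. It is smooth and irreducible of dimension $4g-4+\kappa$.

Let $\mathcal A\to\mathcal P$ parametrize, in addition, three linearly independent sections $s_0,s_1,s_2$ of $L$. As $h^0(L)=d+1-g$, the stack $\mathcal A$ is open in a vector bundle over $\mathcal P$. It is smooth of dimension $3d+g-1+\kappa=e+2\kappa$, and its points have finite automorphism groups. The locus where the sections have no common zero is an open substack of $\mathcal M_{g,\kappa}(\mathbb P^2,d)$.

**Definition 3.1.** The closed substack $\mathcal X=\mathcal X(d,\kappa)$ of $\mathcal A$ is defined by the $2\times2$ minors of the matrices
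$$\begin{pmatrix}s_0(p_i)&s_1(p_i)&s_2(p_i)\\ s_0'(p_i)&s_1'(p_i)&s_2'(p_i)\end{pmatrix},\qquad 1\le i\le\kappa. \tag{4}$$

The ideal of minors does not depend on the local coordinate or on the trivialization of $L$. Every component of $\mathcal X$ has dimension at least $e$.

A point of $\mathcal X$ has a base divisor $B$ and, after removing $B$, defines a map $f:C\to\mathbb P^2$ whose image is not a line. Condition (4) says that each $p_i$ lies in $B$ or is a ramification point of $f$.

For the main argument we will assume
$$\kappa\ge0,\qquad 4\le d\le c,\qquad c\ge7g+3. \tag{$*$}$$
This implies
$$d\ge2g+3,\qquad d+c\ge6g+8,\qquad 3d-\kappa\ge10,\qquad \iota>9g. \tag{5}$$
Indeed, (1) gives $2d\ge c-2g+2\ge5g+5$, which is the first inequality. The second follows from the first if $g\ge1$, and from $c\ge d\ge4$ if $g=0$. The third holds because $3d-\kappa=d+c+2-2g$. The last holds because $\iota\ge c+2g-2$.

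Under $(*)$, the stack $\mathcal X$ is connected (Proposition 3.2). Its substacks of codimension at most $1$ are of two types (Proposition 3.3), and it is generically smooth along both (Proposition 3.4).

**Proposition 3.2.** *Under $(*)$, the stack $\mathcal X$ is nonempty and connected.*

*Proof.* Put $m=d-g-2$. The complete series $|L|$ embeds $C$ in $\mathbb P^{m+2}$, and the three sections cut out an $(m-1)$-plane $\Lambda$. The matrix (4) has rank at most $1$ exactly when $\Lambda$ meets the tangent line at $p_i$.

We have $3m-2\kappa=\iota-9g>0$. If $(m,\kappa)=(3,4)$, then $d=g+5$ and $c=4g+4$, which is incompatible with $c\ge\max(d,7g+3)$. So Proposition 2.1 applies.

The stack of tuples $(C,\{p_i\},L,\Lambda)$ satisfying these incidence conditions is thus proper over $\mathcal P$, with nonempty connected fibers. It is therefore connected, and $\mathcal X$ is a $GL_3$-bundle over it. ∎

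### 3.2. Base points and multiple covers

**Proposition 3.3.** *Assume $(*)$. Let $\mathcal Z\subset\mathcal X$ be an irreducible closed substack of dimension at least $e-1$. At a general point of $\mathcal Z$ the map $f$ is birational onto its image, and either*

*(I) $B=0$, or*

*(II) $B=p_i$ for some $i$.*

*Moreover $\dim\mathcal Z\le e$. If equality holds, then $B=0$ and $f$ has ramification divisor $p_1+\dots+p_\kappa$.*

*Proof.* At a general point of $\mathcal Z$, let $b=\deg B$, let $j\le b$ be the number of marked points in $B$, and let $r$ be the ramification degree of $f$. Then $r\ge\kappa-j$. The pair $(f,B)$ determines the point of $\mathcal X$ up to finitely many choices of the markings.

*Case 1: $f$ is not birational.* Write $f=h\circ\phi$, where $\phi:C\to C'$ has degree $k\ge2$, and $h$ is the normalization of a plane curve of degree $d'$, genus $g'$ and class $c'$. Put $\sigma=d'+c'$, so $\sigma\ge4$. By (1) and Riemann–Hurwitz,
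$$kd'=d-b,\qquad kc'=2(d-b)+2g-2-r\le c-b .$$
Hence $k\sigma\le d+c-2b$.

By Lemma 1.2, the map $h$ depends on at most $\max(\sigma+1-g',g')$ parameters. Given $h$, the cover $\phi$ is determined up to finitely many choices by its branch divisor, of degree $2g-2-k(2g'-2)$. So
$$\dim\mathcal Z\le b+2g-2-k(2g'-2)+\max(\sigma+1-g',g')\le b+2g-1+2k+\sigma .$$
Since $(k-2)(\sigma-4)\ge0$, we have $2k+\sigma\le k\sigma/2+4$. Using $d+c\ge6g+8$, we get
$$\dim\mathcal Z\le\frac{d+c}2+2g+3\le d+c-g-1=e-2 .$$
So this case does not occur.

*Case 2: $f$ is birational.* By Lemma 1.2,
$$\dim\mathcal Z\le b+\max\bigl(3(d-b)+g-1-r,\ g\bigr).$$
As $b\le d-2$ and $c\ge2g-1$, we have $b+g\le e-2$. The maximum is therefore attained by the first term, and
$$e-1\le\dim\mathcal Z\le e-b-(b-j)-(r-\kappa+j).$$
The three subtracted quantities are nonnegative integers. So $b=0$ or $b=j=1$, and $\dim\mathcal Z=e$ forces $b=0$ and $r=\kappa$. ∎

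### 3.3. Local structure in codimension one

**Proposition 3.4.** *Under the hypotheses of Proposition 3.3, $\mathcal X$ is smooth of dimension $e$ at a general point of $\mathcal Z$.*

*Proof. Type I.* In this part we use only that $d\ge2g-1$, that $3d-\kappa\ge6$, that $\dim\mathcal Z\ge e-1$, and that the general point of $\mathcal Z$ is a birational map with $B=0$.

Near this point $\mathcal A$ is $\mathcal M_{g,\kappa}(\mathbb P^2,d)$. Its tangent space is $H^0(\mathcal N)$, where
$$\mathcal N=f^*T_{\mathbb P^2}\big/T_C(-p_1-\dots-p_\kappa).$$
The quotient of $\mathcal N$ by its torsion is $N$, so $H^0(\mathcal N)\to H^0(N)$ is onto.

Use the coordinates of 1.1.2 at each $p_i$. The equations of $\mathcal X$ at $p_i$ are $x'(0)=y'(0)=0$. Their differentials send a section represented near $p_i$ by $(u,w)$ to $(u'(0),w'(0))$. We must show that the resulting map
$$\Phi:H^0(\mathcal N)\to\bigoplus_{i=1}^\kappa\mathbb C^2$$
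is surjective.

The local sections $(t,t\tau)$ and $(1,\tau)$ of $\mathcal N$ at $p_i$ are torsion, so they extend by zero to global sections. Their images under $\Phi$ are $(1,0)$ and $(0,\tau'(0))$ in the $i$-th summand, and zero in the others. Call $p_i$ *degenerate* if $\tau'(0)=0$. Then the image of $\Phi$ contains everything except possibly the second coordinates at the degenerate points. At such a point, (2) gives $w'(0)=n'(0)$.

We claim that there is at most one degenerate point. Since $\dim\mathcal Z\ge e-1>g$, Lemma 1.2 shows that $\kappa\le r\le\kappa+1$. Hence $\deg N\ge2g+3$ and $h^0(N)\le e$. By the same lemma, the tangent space to $\mathcal Z$ (with its reduced structure) embeds in $H^0(N)$ with codimension at most $1$.

This tangent space is killed by $\Phi$, so it satisfies $n'(0)=0$ at every degenerate point. Two such conditions would be independent on $H^0(N)$, because $N(-2p_i-2p_j)$ is nonspecial. This proves the claim.

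If there is a degenerate point, choose a section of $N$ with $n'(0)\neq0$ there and lift it to $H^0(\mathcal N)$. It supplies the one missing coordinate. So $\Phi$ is surjective.

*Type II.* Say $B=p_1$. Let $\mathcal D\subset\mathcal X$ be the closed substack defined by $s_0(p_1)=s_1(p_1)=s_2(p_1)=0$. The base point is simple, so we may assume that $s_0'(p_1)\ne0$. The minors of (4) then express $s_1(p_1)$ and $s_2(p_1)$ as multiples of $s_0(p_1)$. Thus $\mathcal D$ is locally cut out in $\mathcal X$ by one equation.

Replacing $L$ by $L(-p_1)$ does not change the conditions at $p_2,\dots,p_\kappa$. It identifies $\mathcal D$ with the complement of the marked sections in the universal curve over $\mathcal X(d-1,\kappa-1)$.

For the pair $(d-1,\kappa-1)$, the number $e$ is replaced by $e-2$, and the image of $\mathcal Z$ has dimension at least $e-2$. By (5), the Type I argument applies to this image. It shows that $\mathcal D$ is smooth of dimension $e-1$ at our point. So the tangent space to $\mathcal X$ there has dimension at most $e$. As all components of $\mathcal X$ have dimension at least $e$, the result follows. ∎

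### 3.4. Irreducibility

**Theorem 3.5.** *Suppose that $g$, $\kappa$ and $\iota$ are nonnegative, and that $\max(d,c)\ge7g+3$. Then $V(d,g,\kappa)$ is nonempty and irreducible, of dimension $3d+g-1-\kappa$. The curves having only nodes and $\kappa$ ordinary cusps form a dense open subset of it.*

*Proof.* As in the proof of (5), the inequalities $\kappa,\iota\ge0$ give $\min(d,c)\ge2g+3$. So $3d-\kappa=d+c+2-2g\ge8$, and Proposition 1.3 gives the assertions on dimension and density.

For nonemptiness and irreducibility we may assume $d\le c$, by Lemma 1.1. If $d=3$, then $g=0$, and the family consists of the nodal cubics or of the cuspidal cubics. Each is one orbit of $PGL_3$. So assume $(*)$.

By Proposition 3.3, $\mathcal X$ has pure codimension $2\kappa$ in the smooth stack $\mathcal A$. The variety of $2\times3$ matrices of rank at most $1$ is Cohen–Macaulay of codimension $2$. Locally $\mathcal X$ is the preimage of a product of $\kappa$ copies of this variety, and it has the expected codimension. Hence $\mathcal X$ is Cohen–Macaulay.

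By Proposition 3.4, the singular locus of $\mathcal X$ has codimension at least $2$. Serre's criterion shows that $\mathcal X$ is normal. By Proposition 3.2 it is nonempty and connected, so it is irreducible.

Let $\mathcal X^\circ$ be the open substack where $B=0$ and $f$ is birational with ramification divisor $\sum p_i$. It is nonempty by Proposition 3.3. Taking image curves gives a morphism $\mathcal X^\circ\to V(d,g,\kappa)$. Its image contains every member having only nodes and ordinary cusps, so it is dense. Hence $V(d,g,\kappa)$ is nonempty and irreducible. ∎

### 3.5. The fundamental group of the complement

The complement of a nodal curve has abelian fundamental group, by Fulton and Deligne ([F], [D]). Nori [N] extended this to curves with $\delta$ nodes and $\kappa$ cusps when $2\delta+6\kappa<d^2$, that is, when $4\kappa<3d+2g-2$. At the other extreme, the groups of curves without flexes are closely related to braid groups. Zariski studied these in his work on rational and elliptic curves ([Z2], [Z3]), and Dolgachev and Libgober treated higher genus [DL]. Theorem 3.5 lets us fill in the range between. Part (b) below is classical.

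**Theorem 3.6.** *Let $\Gamma$ be an irreducible plane curve having only nodes and ordinary cusps, with $\max(d,c)\ge7g+4$.*

*(a) If $\iota>0$, then $\pi_1(\mathbb P^2\setminus\Gamma)\cong\mathbb Z/d$.*

*(b) If $\iota=0$, then $\pi_1(\mathbb P^2\setminus\Gamma)$ surjects onto the symmetric group $S_c$, and is not abelian.*

*Proof.* For (b), consider the pairs $(p,q)\in C\times\mathbb P^2$ with $q$ on the tangent line at $p$. They form an irreducible cover of $\mathbb P^2$ of degree $c\ge3$. The dual map is an immersion, so this cover is branched only over $\Gamma$, and a meridian acts as a transposition. Meridians generate the fundamental group, and a transitive group generated by transpositions is $S_c$.

For (a), we may assume $\kappa>0$ by [F] and [D]. By Theorem 3.5, the members of $V(d,g,\kappa)$ with only nodes and ordinary cusps form a connected equisingular family. Their complements are therefore homeomorphic, and it is enough to treat one of them.

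*Step 1: A curve and a tangent line.* The triple $(d-1,g,\kappa-1)$ has class $c-1$ and $\iota-1$ flexes. By Theorem 3.5 there is a curve $\Gamma_1\in V(d-1,g,\kappa-1)$ with only nodes and ordinary cusps. Let $T$ be its tangent line at a general point $q$, and put $\Gamma_0=\Gamma_1\cup T$. The singular points of $\Gamma_0$ on $T$ are a tacnode at $q$ and $d-3$ nodes. In local analytic coordinates at $q$, we have $T=\{y=0\}$ and $\Gamma_0=\{y(y-x^2)=0\}$.

*Step 2: Deforming the tacnode to a cusp.* Let $Z_0$ and $Z_1$ be the schemes defined by the Tjurina ideals of $\Gamma_0$ and $\Gamma_1$. If $H^1(\mathcal I_{Z_0}(d))=0$, then the space of curves of degree $d$ maps smoothly to the product of the semiuniversal deformation spaces of the singularities of $\Gamma_0$ (see [GLS2], Section 2). We check this vanishing.

At $q$ the ideal of $Z_0$ is $(2y-x^2,x^3)$. So $Z_0\cap T$ has length $d-1$, the residual scheme is $Z_1\cup\{q\}$, and there is an exact sequence
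$$0\to\mathcal I_{Z_1\cup\{q\}}(d-1)\to\mathcal I_{Z_0}(d)\to\mathcal O_T(1)\to0 .$$
Consider the quotient of the first sheaf by the copy of $\mathcal O_{\mathbb P^2}$ generated by the equation of $\Gamma_1$. On $\Gamma_1$, the Tjurina ideal is the maximal ideal at a node, and is $t^3\mathbb C\{t\}$ at a cusp $(t^2,t^3)$. So this quotient is the direct image of a line bundle on the normalization, of degree $2g-2+(3d-\kappa-3)>2g-2$. The vanishing follows.

We may therefore deform the tacnode to a single ordinary cusp, as in $y^2=x^3(x-\epsilon)$, while preserving the other singularities. This joins the two components and lowers the total $\delta$-invariant by one. The result is an irreducible curve $\Gamma\in V(d,g,\kappa)$, as close to $\Gamma_0$ as we like.

*Step 3: A central meridian.* Cover $T$ by a small bidisc $U_1$ about $q$, in which $\Gamma_0$ is a double cover of the $x$-disc, and a thin tubular neighborhood $U_2$ of the complement in $T$ of a smaller disc about $q$. We may take $U_1\cap U_2$ to be the product of an annulus and a disc, disjoint from $\Gamma_1$. Now take $\Gamma$ sufficiently close to $\Gamma_0$. The set $(U_1\cap U_2)\setminus\Gamma$ is connected. Choose in it a base point and a meridian $\mu$ of $\Gamma$.

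In $U_1$, the curve $\Gamma$ is a double cover of the $x$-disc whose discriminant has one triple zero and one simple zero. The group $\pi_1(U_1\setminus\Gamma)$ is generated by the two meridians in a vertical disc, and the simple zero identifies them. So this group is cyclic, generated by $\mu$.

In $U_2$, the curve $\Gamma$ is isotopic to $\Gamma_0$, which is topologically the union of the zero section and $d-3$ fibers of a trivial disc bundle. So $\pi_1(U_2\setminus\Gamma)$ is the product of a free group and $\langle\mu\rangle$. By van Kampen's theorem, $\mu$ is central in $\pi_1((U_1\cup U_2)\setminus\Gamma)$.

The neighborhood $U_1\cup U_2$ of $T$ contains a line transverse to $\Gamma$. By Zariski's hyperplane section theorem, the group just computed surjects onto $\pi_1(\mathbb P^2\setminus\Gamma)$, so $\mu$ is central there too. As $\Gamma$ is irreducible, the conjugates of $\mu$ generate $\pi_1(\mathbb P^2\setminus\Gamma)$. This group is therefore cyclic, and equal to $H_1(\mathbb P^2\setminus\Gamma)=\mathbb Z/d$. ∎

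### 3.6. Curves of larger genus

The hypothesis of Theorem 3.5 cannot be replaced by one growing more slowly than linearly in $g$. Shustin showed that for $p\ge3$ the curves of degree $6p$ with $6p^2$ ordinary cusps and no other singularities form a reducible family ([S]; see [GLS2], Section 1). These curves have
$$g=12p^2-9p+1,\qquad c=18p^2-6p>\tfrac32\,g .$$
By Lemma 1.1, there are reducible families $V(d,g,\kappa)$ with $d>3g/2$ and $g$ arbitrarily large.

The best coefficient of $g$ thus lies between $3/2$ and $7$, and we do not determine it. The coefficient $7$ comes from the inequality $\iota>9g$ in Proposition 3.2, where the curve, the line bundle and the positions of the cusps on the curve are all held fixed.
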